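\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\swapnumbers
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\ov}{\overline}
\newcommand{\oO}{\overline{\mathcal{O}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^{\mathrm{c}}}
\newcommand{\ddc}{\dd\dc}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\divh}{\widehat{div}}
\DeclareMathOperator{\degh}{\widehat{deg}}
\numberwithin{equation}{section}
\theoremstyle{plain}
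\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{On the heights of the subvarieties of the universal abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.\,I.~Burgos Gil and J.~Kramer defined arithmetic intersection numbers for adelic line bundles of finite relative energy, and proved that the line bundle of Siegel--Jacobi forms on the universal abelian variety has finite energy. We prove an optimal bound for the relative energy which holds on every quasi-projective variety and requires only a growth condition on the metrics. It shows that every subvariety of the universal abelian variety has finite height. We compare this height with the height given by a nef line bundle, with the optimal leading constant in each dimension. We also prove that the height of the universal abelian variety gives the asymptotic covolume of the lattice of integral Siegel--Jacobi cusp forms with the Petersson norm.
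\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\pi\colon\sB_g\to\sA_g$ be the universal principally polarized abelian variety of dimension $g$, and put $d'=g(g+1)/2$ and $d=d'+g$. In additive notation, Siegel--Jacobi forms of weight $k\ge1$ and index $m\ge1$ are sections of
\[
J=k\,\pi^*\omega+mL,
\]
where $\omega$ is the Hodge bundle and $L$ is the rigidified symmetric line bundle inducing twice the polarization. The natural metrics on the two summands degenerate in different ways. The bundle $\ov\omega$ is covered by the theory of log-log singularities of~\cite{BKK}, whereas $\ov L$ is a nef adelic line bundle in the sense of X.~Yuan and S.\,W.~Zhang~\cite{YZ}. Neither theory applies to $\ov J$.

J.\,I.~Burgos Gil and J.~Kramer~\cite{BK} attach an intersection number in $[-\infty,\infty)$ to semipositive metrics that are more singular than nef ones. It is finite exactly when a relative energy is finite. Their main application~\cite[Theorems~5.29 and~5.30]{BK} is that $\ov J$ has finite energy on the universal abelian variety, and that
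\begin{equation}\label{eq:BK}
\ov J^{\,d+1}=\frac{(d+1)!}{(d'+1)!}\,k^{d'+1}(2m)^g\,\degh(\ov\omega),\qquad\text{where }\degh(\ov\omega)=\ov\omega^{\,d'+1}.
\end{equation}
They prove finiteness by estimating the minors of a Hessian matrix in toroidal coordinates. This argument is tied to one metric on one variety. It does not cover subvarieties, because finite energy is not inherited by restriction. Mixed Shimura varieties and moduli spaces of marked curves are proposed in~\cite{BK} as further cases. Since then, Y.~Cai and W.~Gubler~\cite{CG} have extended the definition to adelic base curves, and G.~Peralta~\cite{Pe} has treated toric metrics. We know of no earlier general criterion for finiteness.

\subsection{Main results}
Our first result, Theorem~\ref{thm:energy}, is such a criterion. Let $\ov M_0,\dots,\ov M_n$ be nef adelic line bundles on a variety of dimension $n$, and let $\ov B$ be a nef effective arithmetic divisor with Green function $u$. Let $\ov D_j$ be obtained by multiplying the metric of $\ov M_j$ by $e^{-f_j}$. Assume that $\ov D_j$ has semipositive curvature and that $-\psi_j(u)\le f_j\le0$, where $\psi_j$ is concave, increasing and sublinear, with $\psi_j(0)=0$ and $\psi_j'(0)<\infty$. Then
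\begin{equation}\label{eq:energy}
0\le\prod_j\ov M_j-\prod_j\ov D_j\le\sum_j\psi_j'(0)\;\ov B\cdot\prod_{l\ne j}\ov M_l+\sum_{i<j}\bigg(\int_0^\infty\psi_i'\psi_j'\bigg)\,B\cdot\prod_{l\ne i,j}M_l .
\end{equation}
Equality can occur. Moreover, convergence of the integrals is necessary and sufficient for finiteness to hold for all data of the given growth. In particular, the Hodge bundle of any family of principally polarized abelian varieties has finite intersection numbers with itself and all integrable adelic line bundles (Theorem~\ref{thm:finite}). This covers mixed Shimura varieties of Siegel type, the spaces $\mathscr M_{g,n}$, and their subvarieties.

Thus every subvariety $X$ of the universal abelian variety, of dimension $n$, has a finite height
\[
h(X)=\frac{(\ov J|_X)^{n+1}}{(n+1)\,(J|_X)^n}.
\]
Let $h'(X)\ge0$ be the height obtained by putting a Fubini--Study metric on $\omega$ instead. Our second result, Theorem~\ref{thm:compare}, is the bound
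\begin{equation}\label{eq:compare}
0\le h'(X)-h(X)\le\frac{k\,r(n)}2\log\Big(1+\frac{h'(X)}k\Big)+Ck,\qquad r(n)=\#\Big\{0\le i<g\ \Big|\ \frac{i(i+1)}2+g\ge n\Big\},
\end{equation}
with $C$ independent of $X$, $k$, $m$ and the level. The coefficient $r(n)$ is optimal for all $g$ and $n$. It vanishes precisely in codimension less than $g$, so that there the two heights differ by a bounded amount. A lower bound and a Northcott property for $h$ follow. Logarithmic comparisons go back to G.~Faltings~\cite{Fa} in the case of points. G.~Freixas i Montplet~\cite{Fr} proved one for cycles, with unspecified constants, for ample line bundles with pre-log-log metrics; $\ov J$ is not of this kind.

Our third result, Theorem~\ref{thm:int}, says that $\ov J|_X$ is integrable if and only if $\pi(X)$ is complete. The case of the Hodge bundle on $\sA_1$ is~\cite[Theorem~5.20]{BK}.

Our fourth result, Theorem~\ref{thm:HS}, interprets the number~\eqref{eq:BK} in terms of automorphic forms. Let $\Lambda^0_{k,m}$ be the lattice of Siegel--Jacobi cusp forms for $\mathrm{Sp}(2g,\Z)$ with integral Fourier coefficients. Then, as $\ell\to\infty$,
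\begin{equation}\label{eq:HS}
-\log\covol\big(\Lambda^0_{\ell k,\ell m},\Vert\cdot\Vert_{\Pet}\big)=\frac{k^{d'+1}(2m)^g}{(d'+1)!}\,\degh(\ov\omega)\,\ell^{d+1}+o(\ell^{d+1}).
\end{equation}
This is the arithmetic analogue of the dimension formula in~\cite{BBHJ}. R.~Berman and G.~Freixas i Montplet~\cite{BF} proved a Hilbert--Samuel theorem for metrics of finite energy on a fixed projective model, which applies to cusp forms on pure Shimura varieties. D.~Biswas and Y.~Cai~\cite{BC} have a formula of Hilbert--Samuel type on quasi-projective varieties, based on concave transforms. A concave transform describes the limit distribution of successive minima. To obtain~\eqref{eq:HS} one must also control the largest minima and the passage to the Petersson norm.

We do not evaluate $\degh(\ov\omega)$, and we allow additional singularities only at the archimedean place.

\subsection{Outline}
Section~\ref{sec:pre} collects the facts we use on adelic line bundles and lattices. Section~\ref{sec:energy} proves~\eqref{eq:energy}. Section~\ref{sec:heights} treats subvarieties of the universal abelian variety, and Section~\ref{sec:HS} proves~\eqref{eq:HS}.

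\section{Prerequisites}\label{sec:pre}

\subsection{Adelic line bundles}

\begin{notation}
A \emph{variety} is an integral quasi-projective scheme over $\Q$; varieties over number fields are regarded over $\Q$. Unless stated otherwise, line bundles and divisors have rational coefficients. We put $\ddc=\frac i\pi\partial\bar\partial$ and take $-\log\Vert s\Vert$ as the Green function of a section $s$, which is half the Green function used in~\cite{BK}. Metrics are invariant under complex conjugation.
\end{notation}

An adelic line bundle $\ov M$ on a variety $U$ is a limit of hermitian line bundles on projective models of $U$ over $\Z$. Convergence means that the errors lie between $-\eps\ov B_0$ and $\eps\ov B_0$ with $\eps\to0$, where $\ov B_0=(\mathcal B_0,\gamma_0)$ is a boundary divisor with $\gamma_0>0$. The bundle $\ov M$ has a metric at every place, and a geometric part $M$. We call it \emph{nef} if on some dense open subset it is a limit of nef models, and \emph{integrable} if it is a difference of nef bundles. Shrinking $U$ does not change intersection numbers, so we may assume that $U$ is smooth and $\ov B_0$ is nef.

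If $f$ is continuous on $U(\C)$ and $f=o(\gamma_0)$ at the boundary, then multiplying the archimedean metric of $\ov M$ by $e^{-f}$ gives an adelic line bundle $\ov M(f)$, see~\cite[Corollary~3.33]{BK}. This notation always includes these two conditions on $f$. We call $\ov M$ \emph{almost nef} if $\ov M(c)$ is nef for some constant $c$.

\begin{theorem}\label{thm:YZ}
Let $U$ be a variety of dimension $n$.
\begin{enumerate}
\item \textup{(\cite[\S\,4.1]{YZ})} There is a symmetric multilinear product of $n+1$ integrable adelic line bundles. It is continuous on nef bundles, and pull-back by a generically finite map multiplies it by the degree. It is non-negative if $n$ factors are nef and the remaining one is nef or effective.
\item \textup{(\cite[Corollary~3.25 and Lemma~4.1]{BK})} Let $\ov M_1,\dots,\ov M_n$ be almost nef. The Bedford--Taylor measure $\mu=c_1(\ov M_1)\wedge\dots\wedge c_1(\ov M_n)$ on $U(\C)$ has mass $M_1\cdots M_n$. If $f$ is bounded and $\oO(f)$ is integrable, then $\oO(f)\cdot\ov M_1\cdots\ov M_n=\int f\,\mu$.
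\item \textup{(\cite[Theorems~5.2.1 and~5.2.2]{YZ})} Let $\ov M$ be nef, with an ordinary underlying line bundle. The logarithm of the number of sections of $\ell\ov M$ of norm at most $1$ at all places is $\ov M^{n+1}\ell^{n+1}/(n+1)!+o(\ell^{n+1})$.
\item \textup{(\cite[\S\,6.1]{YZ})} A rigidified, symmetric, relatively ample line bundle $L$ on an abelian scheme has a canonical nef extension $\ov L$, and $[q]^*\ov L=q^2\ov L$ for all $q$. If the base is affine, $\ov L$ is a limit of nef models of the whole abelian scheme.
\end{enumerate}
\end{theorem}

By (ii), a product containing both a factor $\oO(c)$ with $c$ constant and an integrable factor $\oO(f)$ vanishes. Hence, by (i), a product of almost nef bundles $\ov M_j$ does not decrease when they are replaced by almost nef bundles $\ov M_j(f_j)$ with $f_j\ge0$. We refer to this as \emph{monotonicity}.

\subsection{Normed lattices}
For a normed lattice $\Lambda$ of rank $\varrho$ with successive minima $\lambda_i$, put
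\[
h^0(\Lambda)=\sum\log^+\lambda_i^{-1},\qquad h^1(\Lambda)=\sum\log^+\lambda_i,\qquad\chi(\Lambda)=h^0(\Lambda)-h^1(\Lambda).
\]
All statements in the rest of this subsection hold up to $O(\varrho\log2\varrho)$, with an absolute constant. The number $h^0$ is the logarithm of the number of lattice points in the unit ball~\cite{GS}. By Minkowski's second theorem, $\chi$ is the logarithm of the volume of the unit ball divided by the covolume; for a euclidean norm, $\chi=-\log\covol$. By John's theorem we may replace any norm by a euclidean one. Therefore $\chi$, and the logarithm of the volume of the unit ball, are additive along filtrations with the subquotient norms.

This has two consequences. If $\Lambda'\subseteq\Lambda$ is primitive, then $h^0(\Lambda')\le h^0(\Lambda)$ gives
\begin{equation}\label{eq:sub}
h^1(\Lambda')\le h^1(\Lambda)+\chi(\Lambda/\Lambda').
\end{equation}
If $\Lambda_\R=V^0\supseteq\dots\supseteq V^{q+1}=0$, and the ratio of two norms lies between $e^{-a_j}$ and $e^{a_j}$ on $V^j$, then
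\begin{equation}\label{eq:flag}
\big|\chi(\Lambda,\Vert\cdot\Vert_1)-\chi(\Lambda,\Vert\cdot\Vert_2)\big|\le\sum_ja_j\dim(V^j/V^{j+1}).
\end{equation}

\section{An optimal bound for the relative energy}\label{sec:energy}

In this section $U$ is a variety of dimension $n$.

\subsection{The generalized intersection product}
We first put the product of~\cite{BK} in a form that involves no reference metric. The use of maxima below follows~\cite[\S\,3.3]{BK}.

\begin{lemma}\label{lem:nef}
If $\ov M$ is nef, $\varphi\ge0$ and $c_1(\ov M(\varphi))\ge0$ on $U(\C)$, then $\ov M(\varphi)$ is nef.
\end{lemma}
\begin{proof}
Choose a rational section with Green function $\gamma$, and write its divisor as a limit of nef model divisors $(\mathcal M_i,\gamma_i)$, $i\ge1$. After adding small multiples of $\ov B_0$, we have $\gamma+\eps_i\gamma_0\le\gamma_i\le\gamma+3\eps_i\gamma_0$ with $0<\eps_i\to0$. Since $\varphi=o(\gamma_0)$, the function $\gamma_i'=\max(\gamma_i,\gamma+\varphi)$ equals $\gamma_i$ near the boundary. So it is a Green function for $\mathcal M_i$ of continuous and plurisubharmonic type, and $(\mathcal M_i,\gamma_i')$ is nef because $\gamma_i'\ge\gamma_i$. Finally, $0\le\gamma_i'-(\gamma+\varphi)\le3\eps_i\gamma_0$.
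\end{proof}

\begin{definition}\label{def:prod}
We call $\ov D$ \emph{semipositive} if $c_1(\ov D)\ge0$ on $U(\C)$ and $\ov D=\ov M(f)$ with $\ov M$ nef and $f\le0$. A \emph{majorant} of $\ov D$ is an almost nef bundle $\ov D(\varphi)$ with $\varphi\ge0$. For semipositive $\ov D_0,\dots,\ov D_n$, we put
\[
\ov D_0\cdots\ov D_n=\inf\big\{\ov P_0\cdots\ov P_n\ \big|\ \ov P_j\text{ is a majorant of }\ov D_j\big\}\in[-\infty,\infty).
\]
\end{definition}

By Lemma~\ref{lem:nef}, the \emph{truncations} $\ov M(\max(f,-t))$, $t\ge0$, are majorants of $\ov D$.

\begin{lemma}\label{lem:limit}
If $\ov D_j(\varphi_{j,i})$ are majorants and $\varphi_{j,i}$ decreases pointwise to $0$ as $i\to\infty$, then $\prod_j\ov D_j(\varphi_{j,i})$ converges to $\prod_j\ov D_j$. Consequently, the product is symmetric, additive in each variable, and compatible with generically finite pull-back.
\end{lemma}
\begin{proof}
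Let $\ov D_j(\varphi_j)$ be any majorants, and put $\ov P_{j,i}=\ov D_j(\max(\varphi_j,\varphi_{j,i}))$. By Lemma~\ref{lem:nef}, there is one constant $c$ for which all $\ov P_{j,i}(c)$ are nef. Dini's theorem and $\varphi_{j,1}=o(\gamma_0)$ show that $\varphi_{j,i}/\gamma_0\to0$ uniformly, so $\ov P_{j,i}\to\ov D_j(\varphi_j)$. By monotonicity and continuity,
\[
\lim_i\prod_j\ov D_j(\varphi_{j,i})\le\lim_i\prod_j\ov P_{j,i}=\prod_j\ov D_j(\varphi_j).
\]
This proves the first claim. The others follow by applying it to sums and pull-backs of truncations.
\end{proof}

\begin{remark}
Definition~\ref{def:prod} agrees with~\cite[Definition~4.4]{BK}. Indeed, in the notation of the proof of Lemma~\ref{lem:nef}, the Green functions $\max(\gamma_i-i,\gamma+f)$ converge to $\gamma+f$. So $\ov D$ has relative full mass by~\cite[Corollary~3.25]{BK}. By~\cite[Theorem~4.2 and the proof of Proposition~2.50]{BK}, the product defined there is the limit of the products of the truncations. Thus $\prod\ov D_j-\prod\ov M_j$ is the mixed relative energy.
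\end{remark}

\subsection{The main estimate}
Let $\ov B=(\mathcal B,u)$ be a nef and effective model divisor, so that $u\ge0$. We shrink $U$ so that it does not meet $B$. For $s>0$, put $u_s=\min(u,s)$. The divisor $\ov B(-u_s)$ has Green function $\max(u,s)-s$, so it is effective and almost nef. Hence $\oO(u_s)$ is integrable, and for nef $\ov M_1,\dots,\ov M_n$ Theorem~\ref{thm:YZ} gives
\begin{equation}\label{eq:moment}
\int u_s\,c_1(\ov M_1)\wedge\dots\wedge c_1(\ov M_n)=\oO(u_s)\cdot\ov M_1\cdots\ov M_n\le\ov B\cdot\ov M_1\cdots\ov M_n.
\end{equation}
This global inequality takes the place of the local estimates of~\cite{BK}. We propagate it by an integration by parts modelled on the Lelong--Jensen formula~\cite[Chapter~III, \S\,6]{De}.

\begin{definition}
A \emph{weight} is a concave non-decreasing function $\psi$ on $[0,\infty)$ with $\psi(0)=0$, $\psi'(0)<\infty$ and $\psi'(\infty)=0$. Here $\psi'$ is the right derivative.
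\end{definition}

\begin{proposition}\label{prop:moment}
For $j=1,\dots,n$, let $\ov M_j$ be nef, let $\psi_j$ be a weight, and let $\ov D_j=\ov M_j(f_j)$ be semipositive, with $f_j$ bounded and $-\psi_j(u)\le f_j\le0$. Then
\[
\int u_s\,c_1(\ov D_1)\wedge\dots\wedge c_1(\ov D_n)\le\ov B\cdot\prod_j\ov M_j+\sum_j\psi_j(s)\,B\cdot\prod_{l\ne j}M_l.
\]
\end{proposition}
\begin{proof}
The $\ov D_j$ are almost nef. The left-hand side is $\oO(u_s)\cdot\prod\ov D_j$, which equals
\[
\oO(u_s)\cdot\prod_j\ov M_j+\sum_j\oO(u_s)\cdot\oO(f_j)\cdot\ov D_1\cdots\ov D_{j-1}\cdot\ov M_{j+1}\cdots\ov M_n.
\]
The first term is bounded by~\eqref{eq:moment}. In the $j$-th summand, let $T$ be the product of the curvature currents of the last $n-1$ factors. Since $\oO(u_s)=\ov B-\ov B(-u_s)$, the summand is
\[
\int f_j\,(\mu-\mu_s),\qquad\text{where }\mu=\ddc u\wedge T\text{ and }\mu_s=\ddc\max(u,s)\wedge T.
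\]
Both measures are positive, of mass $B\cdot\prod_{l\ne j}M_l$, and they agree on the open set $\{u>s\}$. On its complement, $-\psi_j(s)\le f_j\le0$. So the summand is at most $\psi_j(s)$ times the mass of $\mu_s$.
\end{proof}

\begin{theorem}\label{thm:energy}
Let $\psi_0,\dots,\psi_n$ be weights.
\begin{enumerate}
\item If $\ov M_j$ is nef and $\ov D_j=\ov M_j(f_j)$ is semipositive with $-\psi_j(u)\le f_j\le0$, for $j=0,\dots,n$, then~\eqref{eq:energy} holds, with the convention $\infty\cdot0=0$.
\item The product $\ov D_0\cdots\ov D_n$ is finite for all such $U$, $\ov B$, $\ov M_j$, $f_j$ if and only if $\int_0^\infty\psi_i'\psi_j'<\infty$ for all $i\ne j$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Truncations satisfy the same hypotheses, so by Lemma~\ref{lem:limit} we may assume that the $f_j$ are bounded. Then
\[
\prod_j\ov M_j-\prod_j\ov D_j=\sum_j\int(-f_j)\,\mu_j,\qquad\mu_j=\bigwedge_{i<j}c_1(\ov D_i)\wedge\bigwedge_{i>j}c_1(\ov M_i).
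\]
Let $\nu_j$ be the measure on $(0,\infty)$ with $\nu_j((s,\infty))=\psi_j'(s)$. Its mass is $\psi_j'(0)$, and Fubini's theorem gives
\[
\psi_j(x)=\int\min(x,s)\,\dd\nu_j(s),\qquad\int\psi_i\,\dd\nu_j=\int_0^\infty\psi_i'\psi_j'.
\]
Apply Proposition~\ref{prop:moment} to $\mu_j$, with the zero weight for the factors $\ov M_i$. We obtain
\[
\int(-f_j)\,\mu_j\le\int\Big(\int u_s\,\mu_j\Big)\dd\nu_j(s)\le\psi_j'(0)\,\ov B\cdot\prod_{l\ne j}\ov M_l+\sum_{i<j}\Big(\int_0^\infty\psi_i'\psi_j'\Big)B\cdot\prod_{l\ne i,j}M_l.
\]
Now sum over $j$.

(ii) Sufficiency follows from (i). For necessity, by symmetry we consider $(i,j)=(0,1)$. On $(\P^1)^n$, let $\ov B_l$ be the nef divisor $(\{z_l=\infty\},\log^+|z_l|)$, and take $\ov B=\ov B_1$. Put $\ov D_l=\ov M_l=\ov B_l$ for $l\ge2$. For $j=0,1$, put $\ov M_j=a\ov B$ and $f_j=-\psi_j(u)$, where $a$ is an integer larger than both $\psi_j'(0)$. The function $ax-\psi_j(x)$ is convex and increasing, so $\ov D_j$ is semipositive.

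Assume first that $\psi_0$ and $\psi_1$ are bounded. We have $\ov B^2\cdot\ov B_2\cdots\ov B_n=0$, and $f_0$, $f_1$ vanish on the support of $c_1(\ov B)$. Hence
\[
\ov D_0\cdots\ov D_n=\int_\C f_0\,\ddc f_1=-\int\psi_0\,\dd\nu_1=-\int_0^\infty\psi_0'\psi_1'.
\]
By truncation, the two outer terms agree for arbitrary weights.
\end{proof}

The example gives equality in~\eqref{eq:energy} when $\psi_l=0$ for $l\ge2$. For $\psi(x)\sim x^\alpha$, the threshold $\alpha=1/2$ in this toric example appears in~\cite[\S\,1]{CG}.

\subsection{Tempered line bundles}
We call a semipositive bundle $\ov M(f)$ \emph{tempered} if $f\ge-\psi(u)-C$ for some $\ov B$ as above, some constant $C$, and some weight with $\psi'\in L^2$.

\begin{corollary}\label{cor:tempered}
Tempered bundles form a convex cone on which all intersection numbers are finite. The product therefore extends to a symmetric multilinear pairing on the space of differences of tempered bundles, which contains the integrable bundles.
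\end{corollary}
\begin{proof}
Replacing $u$ by $u+1$ and $\psi(x)$ by $\psi(x)+C\min(x,1)$ removes the constant. For finitely many bundles we may use the sum of their divisors $\ov B$ and the sum of their weights. Now apply Theorem~\ref{thm:energy} and Lemma~\ref{lem:limit}.
\end{proof}

\section{Heights of subvarieties}\label{sec:heights}

\subsection{The metric of the Hodge bundle}
We refer to~\cite[Chapter~V]{FC} for the minimal compactification $\sA_g^*$ over $\Z$. It is normal and projective, its fibers are irreducible, and the coarse moduli space is dense in each fiber. Its boundary is filtered by the subschemes $\sA_i^*$ for $0\le i<g$. The ample $\Q$-line bundle $\omega$ on $\sA_g^*$ defines the metrics of $\ov\omega$ at the finite places.

On $\H_g$ we trivialize $\omega$ by $(2\pi i)^g\dd w_1\wedge\dots\wedge\dd w_g$. A Siegel--Jacobi form $\phi$ of weight $k$ and index $m$ is given the norm
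\[
\Vert\phi(Z,W)\Vert^2=|\phi(Z,W)|^2\det(4\pi Y)^ke^{-4\pi m\beta Y^{-1}\beta^t},\qquad Y=\im Z,\ \beta=\im W.
\]
This is the product of the canonical metric of $L$ and of the Faltings metric of $\omega$, the latter rescaled by a constant~\cite[Remark~5.16]{BK}. The form $\theta=c_1(\ov\omega)$ is an invariant K\"ahler form on $\H_g$. The form $\theta_L=c_1(\ov L)$ is semipositive of rank $g$, and positive on the fibers of $\pi$.

Fix integral modular forms $F_\nu$ of a common weight $w$ that define a closed immersion $\iota$ of $\sA_g^*$ into a projective space $\P$ over $\Z$. We require that the list contain a basis of the lattice of integral cusp forms of weight $w$, and that these have no common zero on $\H_g$. For $g=1$ we take $w=12$. The letter $F$ will always denote a member of this basis. Give $\mathcal O(1)$ the Fubini--Study metric, and let $\ov\omega'=\frac1w\iota^*\ov{\mathcal O(1)}$. This bundle is nef. We denote its norm by $\Vert\cdot\Vert'$ and its curvature by $\theta'$. Then
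\[
\ov\omega=\ov\omega'(f),\qquad f=-\frac1{2w}\log\sum_\nu\Vert F_\nu\Vert^2.
\]
The divisor $\ov B=\divh(F)$, taken with respect to $w\ov\omega'$, is nef and effective, with Green function $u=-\log\Vert F\Vert'$. For $0\le i<g$, let $v_i=-\log\operatorname{dist}(\,\cdot\,,\sA_i^*(\C))$, where the distance is the chordal one on $\P(\C)$. As $\Vert F\Vert'$ is the distance to a hyperplane containing $\sA_i^*$, we have $0\le v_i\le u$.

In this section, $C$ denotes positive constants depending only on $g$ and $\iota$. Let $\mathcal F\subset\H_g$ be Siegel's fundamental domain.

\begin{lemma}\label{lem:siegel}
The following estimates hold:
\begin{enumerate}
\item $-f\ge\frac12\log\det Y-C$ on $\H_g$, and $-f\le\frac12\log\det Y+C$ on $\mathcal F$.
\item $-f\le\frac12\sum_{i=0}^{g-1}\log(1+v_i)+C\le\frac g2\log(1+u)+C$.
\item $\dd f\wedge\dc f\le C\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
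By reduction theory~\cite{Kl}, there is $c>0$ such that on $\mathcal F$ the diagonal entries $y_j$ of $Y$ satisfy
\begin{equation}\label{eq:reduced}
\sqrt3/2\le y_1\le\dots\le y_g,\qquad Y\ge c\operatorname{diag}(y_1,\dots,y_g).
\end{equation}
Put $c_0=c\sqrt3/4$. The Fourier series of $\mathbf F=(F_\nu)$ converges absolutely at $Y=c_0\mathbf 1$, so $\mathbf F$ is bounded on $\{Y\ge c_0\mathbf 1\}$. If a half-integral matrix $T\ge0$ has $T_{jj}\ne0$ for some $j>i$, then $\tr(TY)\ge\frac c2y_{i+1}+c_0\tr T$ on $\mathcal F$. Let $\Phi$ be the Siegel operator and $Z_i$ the upper left $(i\times i)$-block of $Z$. It follows that
\begin{equation}\label{eq:phi}
|\mathbf F(Z)-\Phi^{g-i}\mathbf F(Z_i)|\le Ce^{-\pi cy_{i+1}}\qquad(Z\in\mathcal F,\ 0\le i<g).
\end{equation}
The vector $\Phi^{g-i}\mathbf F(Z_i)$ is non-zero and represents a point of $\sA_i^*$. A sequence leaving every compact subset of $\mathcal F$ has a subsequence along which, for some $i$, the block $Z_i$ converges in $\H_i$ and $y_{i+1}\to\infty$. So $|\mathbf F|$ is also bounded below on $\mathcal F$. This proves (i) on $\mathcal F$. The lower bound extends to $\H_g$, because on each orbit $\det Y$ is largest in $\mathcal F$.

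Now~\eqref{eq:phi} gives $y_{i+1}\le C(1+v_i)$, and (ii) follows from $\det Y\le y_1\cdots y_g$.

For (iii), the length of $\dd\log\det Y$ with respect to $\theta$ is constant. Moreover, $\{Y\ge c_0\mathbf 1\}$ contains an invariant ball of fixed radius around each point of $\mathcal F$. By homogeneity and Cauchy's estimates, $\dd\mathbf F$ has bounded length on $\mathcal F$. Hence so has $\dd\log|\mathbf F|$.
\end{proof}

By (i), $f$ is bounded above and tends to $-\infty$ at the boundary. After adjoining large multiples of the $F_\nu$ to the list, we assume from now on that $f\le0$.

\subsection{Finiteness}

\begin{theorem}\label{thm:finite}
Let $S$ be a variety of dimension $a$ with a morphism to the coarse moduli space of $\sA_g$, and denote the pull-back of $\ov\omega$ by the same symbol.
\begin{enumerate}
\item The bundle $\ov\omega$ is tempered on $S$. Hence $\ov\omega^{\,a+1-j}\cdot\ov M_1\cdots\ov M_j$ is a well-defined real number for all $j$ and all integrable $\ov M_1,\dots,\ov M_j$.
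\item Let $p\colon X\to S$ be an abelian scheme of relative dimension $b$, and let $\ov H$ be the canonical extension of a rigidified, symmetric, relatively ample line bundle of degree $\delta$ on the fibers. Then
\[
(k\,p^*\ov\omega+m\ov H)^{a+b+1}=\binom{a+b+1}b\,k^{a+1}m^b\delta\;\ov\omega^{\,a+1}\in\R.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), choose $F$ that does not vanish identically on $S$. Then apply Lemma~\ref{lem:siegel}~(ii) and Corollary~\ref{cor:tempered}, with $\psi(x)=\frac g2\log(1+x)$.

For (ii) we follow the computation in~\cite[Theorem~5.30]{BK}. By Lemma~\ref{lem:limit}, we may replace $\ov\omega$ by a truncation. Pull-back by $[2]$ multiplies the term containing $\ov H^j$ both by $4^j$ and by $4^b$. So only the term $j=b$ survives, and it is given by the projection formula~\cite[Lemma~4.6.1]{YZ}.
\end{proof}

Fix $N\ge3$, and let $\pi\colon\sB_{g,N}\to\sA_{g,N}$ be the universal abelian variety of level $N$, regarded over $\Q$. Put $\ov J'=k\pi^*\ov\omega'+m\ov L$. This bundle is nef, and $\ov J=\ov J'(kf)$. Let $X\subseteq\sB_{g,N}$ be a closed subvariety of dimension $n$. The curvature of $\ov J'$ is positive at a general point of $X$, so $\deg X=(J|_X)^n$ is positive. By Theorem~\ref{thm:finite}, we have real numbers
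\[
h(X)=\frac{(\ov J|_X)^{n+1}}{(n+1)\deg X}\qquad\text{and}\qquad h'(X)=\frac{(\ov J'|_X)^{n+1}}{(n+1)\deg X}\ge0.
\]
We define $h_{\ov\omega}(S)$ for subvarieties of the base in the same way. If the generic fiber of $X\to\pi(X)$ is an abelian subvariety, then Theorem~\ref{thm:finite}~(ii) and its geometric analogue give
\begin{equation}\label{eq:abelian}
h(X)=k\,h_{\ov\omega}(\pi(X)).
\end{equation}

\subsection{The optimal comparison of heights}

\begin{theorem}\label{thm:compare}
Inequality~\eqref{eq:compare} holds for all closed subvarieties $X\subseteq\sB_{g,N}$, with $C$ depending only on $g$ and $\iota$. For fixed $k$, $m$, $N$ and $n$ with $r(n)\ge1$, there are subvarieties $X_\nu$ of dimension $n$ such that $h'(X_\nu)\to\infty$ and
\[
h'(X_\nu)-h(X_\nu)=\frac{k\,r(n)}2\log h'(X_\nu)+O(1).
\]
\end{theorem}
\begin{proof}
Put $\alpha=k\theta'+m\theta_L$, and let $\mu=\alpha^n/\deg X$, a probability measure on $X(\C)$.

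\emph{Step 1.} We show that
\begin{equation}\label{eq:mean}
0\le h'(X)-h(X)-k\int(-f)\,\mu\le Ck.
\end{equation}
Let $\kappa$ be a smooth convex function with $\kappa(x)=\max(x,0)$ for $|x|\ge1$, and put $f_t=\kappa(f+t)-t$ for $t\ge1$. These functions are bounded and decrease to $f$. With $\kappa'$ and $\kappa''$ evaluated at $f+t$, we have
\[
\theta'+\ddc f_t=(1-\kappa')\theta'+\kappa'\theta+\kappa''\,\dd f\wedge\dc f\ge\kappa'\theta.
\]
So $\ov J'(kf_t)$ is a majorant of $\ov J$ by Lemma~\ref{lem:nef}. By Lemma~\ref{lem:siegel}~(iii), its curvature $\alpha_t$ satisfies $k\,\dd f_t\wedge\dc f_t\le C\alpha_t$. On $X$ we have
\[
\ov J'^{\,n+1}-\ov J'(kf_t)^{n+1}=k\sum_{j=0}^nI_j,\qquad I_j=\int_X(-f_t)\,\alpha_t^j\wedge\alpha^{n-j}.
\]
Since $\pi$ is proper, $\dd f_t$ has compact support on $X(\C)$. By Stokes' theorem,
\[
I_{j+1}-I_j=k\int_X\dd f_t\wedge\dc f_t\wedge\alpha_t^j\wedge\alpha^{n-j-1}\in[0,C\deg X].
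\]
Letting $t\to\infty$ gives~\eqref{eq:mean}.

\emph{Step 2.} Choose $F$ that does not vanish identically on $X$. Since $\ov L$ is nef, \eqref{eq:moment} gives, for every $i$,
\begin{equation}\label{eq:vi}
\int v_i\,\mu\le\int u\,\mu\le\frac{w\,\ov\omega'\cdot(\ov J'|_X)^n}{\deg X}\le w(n+1)\frac{h'(X)}k.
\end{equation}

\emph{Step 3.} Put $\delta=i(i+1)/2$, the dimension of $\sA_i^*(\C)$, and suppose that $\delta+g<n$. We claim that $\int v_i\,\mu\le C$. Since $\theta_L^{g+1}=0$, the measure $\mu$ is a positive combination of the measures $\theta'^a\wedge\theta_L^{n-a}$ on $X(\C)$ with $a\ge n-g\ge\delta+1$.

The map $X(\C)\to\P(\C)\setminus\sA_{g-1}^*(\C)$ is proper. The push-forward of $[X]\wedge\theta_L^{n-a}$ is therefore a closed positive current of bidimension $(a,a)$. Its trace measure is a multiple of the push-forward of $\theta'^a\wedge\theta_L^{n-a}$, and so has finite mass. By the Skoda--El Mir theorem, the extension of this current by zero to $\P(\C)$ is closed. By Lelong's monotonicity, a ball of radius $\rho$ carries at most the proportion $C\rho^{2a}$ of its mass. For these two facts see~\cite[Chapter~III, \S\S\,2 and~5]{De}.

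The $\rho$-neighborhood of $\sA_i^*(\C)$ is covered by $C\rho^{-2\delta}$ balls of radius $2\rho$. Hence $\mu\{v_i>s\}\le Ce^{-2s}$, which proves the claim.

Exactly $r(n)$ indices $i$ are not covered by Step~3, and for these we use~\eqref{eq:vi}. Now~\eqref{eq:compare} follows from~\eqref{eq:mean}, Lemma~\ref{lem:siegel}~(ii) and Jensen's inequality.

\emph{Step 4.} Let $r=r(n)\ge1$, and let $E_\nu$ be an elliptic curve over $\Q$ whose $j$-invariant is a large integer $\nu$. Its period has imaginary part $\frac1{2\pi}\log\nu+O(1)$, and $h_{\ov\omega}(E_\nu)=O(\log\nu)$. By the definition of $r$, we can fix a subvariety $S$ of the coarse moduli space of $\sA_{g-r}$ of dimension $\max(n-g,0)$. Let $S_\nu$ be a component of the preimage in $\sA_{g,N}$ of $\{A\times E_\nu^r\mid A\in S\}$. If $n>g$, put $X_\nu=\pi^{-1}(S_\nu)$. If $n\le g$, then $r=g$, and we put $X_\nu=E_\nu^n\times0$ in the fiber over $S_\nu$.

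The Hodge bundle of a product is the sum of the Hodge bundles of the factors. So~\eqref{eq:abelian} gives
\[
h(X_\nu)=k\big(h_{\ov\omega}(S)+r\,h_{\ov\omega}(E_\nu)\big)=O(\log\nu),
\]
and then $h'(X_\nu)=O(\log\nu)$ by~\eqref{eq:compare}. On the other hand, Lemma~\ref{lem:siegel}~(i) gives $-f\ge\frac r2\log\log\nu-O(1)$ on $X_\nu(\C)$. By~\eqref{eq:mean}, we get $h'(X_\nu)-h(X_\nu)\ge\frac{kr}2\log\log\nu-O(1)$. Together with~\eqref{eq:compare}, this proves both assertions about $X_\nu$.
\end{proof}

\begin{corollary}
We have $h(X)\ge-Ck$ for all $X$. For fixed $k$, $m$ and $N$, only finitely many closed subvarieties of $\sB_{g,N}$ have $\deg X$ and $h(X)$ below a given bound.
\end{corollary}
\begin{proof}
The first claim follows from~\eqref{eq:compare}, which also reduces the second to the same claim for $h'$. Choose sections $s_i$ of some $k_0\pi^*\omega+m_0L$ that define an immersion of $\sB_{g,N}$. On $\{F\ne0\}$, the adelic divisor of $s_i$ is bounded below by a multiple of a boundary divisor. So for suitable integers $Q$ and $a$, all the sections $(QF)^as_i$ have norm at most $1$ at the finite places and bounded norm $\Vert\cdot\Vert'$. As $F$ and $i$ vary, they again define an immersion $\varphi$.

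Thus $\varphi^*\ov{\mathcal O(1)}\le\big((k_0+aw)\pi^*\ov\omega'+m_0\ov L\big)(c)$ for some constant $c$. Both sides are nef, and adding a suitable nef bundle to the right-hand side gives a multiple of $\ov J'(1)$. So the degree and the projective height of the closure of $\varphi(X)$ are bounded in terms of $\deg X$ and $h'(X)$. We conclude by~\cite[Theorem~3.2.5]{BGS}.
\end{proof}

\subsection{Integrability}

\begin{theorem}\label{thm:int}
The bundle $\ov J$ is integrable on a dense open subset of a closed subvariety $X\subseteq\sB_{g,N}$ if and only if $\pi(X)$ is complete.
\end{theorem}
\begin{proof}
If $\pi(X)$ is complete, then $f$ is bounded on $X(\C)$, and $\ov J|_X$ is almost nef.

Suppose that $\pi(X)$ is not complete and that $\oO(f)=\ov M_1-\ov M_2$ on a dense open subset, with $\ov M_i$ nef. Choose $F$ that does not vanish identically on $X$. Choose a projective model of the function field of $X$ that maps to $\sA_g^*$, with smooth generic fiber $X'$ in which the preimage of the boundary is a divisor. Let $\ov A$ be a nef bundle on this model whose curvature $\alpha$ is a K\"ahler form. By~\eqref{eq:moment},
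\[
q(s)=\oO(f)\cdot\oO(u_s)\cdot\ov A^{n-1}\le\ov M_1\cdot\ov B\cdot\ov A^{n-1}\qquad\text{for all }s>0.
\]

For every $\eps>0$ we have $0\le\max(f,-t)-f\le\eps\gamma_0$ when $t$ is large. By Theorem~\ref{thm:YZ}~(i), $q(s)$ is therefore the limit of the same products formed with $\max(f,-t)$. Hence
\[
q(s)=\int f\,c_1(\ov B)\wedge\alpha^{n-1}+\int(-f)\,c_1(\ov B(-u_s))\wedge\alpha^{n-1}.
\]
The first integral is finite. As $s\to\infty$, the Green function $u-u_s$ tends to $0$ in $L^1$, so the second measure converges weakly to $[B]\wedge\alpha^{n-1}$. The function $-f\colon X'(\C)\to[0,\infty]$ is continuous, and it is infinite on a component of $B$. So $q(s)\to\infty$, a contradiction.
\end{proof}

\section{The covolume of the lattice of Siegel--Jacobi cusp forms}\label{sec:HS}

\subsection{Siegel--Jacobi forms and torsion sections}
In this section, Siegel--Jacobi forms are for $\mathrm{Sp}(2g,\Z)$ and have index $m\ge1$. They have expansions $\phi=\sum c(T,R)e^{2\pi i(\tr(TZ)+WR)}$ supported on $T-RR^t/4m\ge0$, with strict inequality for cusp forms. For $g\ge2$, the condition $\ge0$ follows from holomorphy by the Koecher principle~\cite[Lemma~1.6]{Zi}.

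Let $\Lambda_{k,m}\supseteq\Lambda^0_{k,m}$ be the lattices of forms and of cusp forms with integral coefficients. By the $q$-expansion principle~\cite{Kr}, a form has integral (or rational) coefficients if and only if the corresponding section of $J$ on the stack $\sB_g$ is defined over $\Z$ (or $\Q$). This stack is smooth over $\Z$ with irreducible fibers.

We fix one of the cusp forms $F$; for $g=1$ it is $\pm\Delta$. It is non-zero modulo every prime. We also fix a compact set $K\subset\{F\ne0\}\subset\sA_g^*(\C)$ with non-empty interior, and write $\sup_K$ for a supremum over all points lying above $K$. Constants $C$ may now depend on $K$.

Let $\tau$ be an $N$-torsion section of $\sB_{g,N}$, for any $N\ge3$. Then $\tau^*\ov L$ is trivial as an adelic $\Q$-line bundle. So $\tau^*\phi$ is a $\Q$-section of $k\omega$, with the same norms as $\phi\circ\tau$ at all places. We regard it as a rational section on the normalization $\sA_{g,N}^*$ of $\sA_g^*$ in $\sA_{g,N}$. Up to roots of unity, the expansions of the $\tau^*\phi$ at the cusps are the functions
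\begin{equation}\label{eq:phiab}
\phi_{a,b}(Z)=e^{2\pi imaZa^t}\phi(Z,aZ+b)=\sum c(T,R)e^{2\pi ibR}e^{2\pi i\tr(T_aZ)}
\end{equation}
for rational row vectors $a$, $b$, where
\[
T_a=T-\frac{RR^t}{4m}+m\Big(a^t+\frac R{2m}\Big)\Big(a^t+\frac R{2m}\Big)^t.
\]
For all real $a$, $b$, we have $\Vert\phi(Z,aZ+b)\Vert'=|\phi_{a,b}(Z)|\,|\mathbf F(Z)|^{-k/w}$.

\subsection{Preparatory lemmas}

\begin{lemma}\label{lem:arch}
The following statements hold, with $C$ independent of $k$, $m$ and $N$:
\begin{enumerate}
\item A holomorphic $\Q$-section $P$ of $k\omega$ on $\sA_{g,N}^*(\C)$, where $k\in\Q_{\ge0}$, satisfies $\sup\Vert P\Vert'\le e^{Ck}\sup_K\Vert P\Vert'$.
\item Let $\phi$ be a meromorphic Siegel--Jacobi form without poles on $\{F\ne0\}$. Then $\phi$ is a Siegel--Jacobi form if and only if all $\tau^*\phi$ are holomorphic on $\sA^*_{g,N}(\C)$, and if and only if $\Vert\phi\Vert'$ is bounded. In that case $\sup\Vert\phi\Vert'\le e^{Ck}\sup_K\Vert\phi\Vert'$, and $\phi$ is a cusp form if and only if all $\tau^*\phi$ vanish on the boundary.
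\item A cusp form satisfies $\sup\Vert\phi\Vert\le(Ckm)^{gk/2}\sup\Vert\phi\Vert'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $k>0$ and $P\ne0$. The maximum of $\frac1k\log\Vert P\Vert'$ over the fibers of $\sA_{g,N}^*\to\sA_g^*$ is $\theta'$-plurisubharmonic on a fixed resolution of $\sA_g^*(\C)$. Such functions with supremum $0$ form a compact subset of $L^1$, see~\cite[Chapter~8]{GZ}. So their suprema over $K$ are bounded below.

(ii) If $\phi$ is a Siegel--Jacobi form, the $\tau^*\phi$ are holomorphic by~\eqref{eq:phiab}. If they are holomorphic, then (i) and the density of torsion points give the stated bound. If $\Vert\phi\Vert'$ is bounded, then $\phi$ is holomorphic and the $\phi_{a,b}$ are uniformly bounded on $\{Y\ge c_0\mathbf 1\}$. This forces $T_a\ge0$ whenever $c(T,R)\ne0$, and we take $a=-R^t/2m$.

If $\phi$ is a cusp form, then all $T_a$ that occur are positive definite. Otherwise, choose $c(T,R)\ne0$ with $T-RR^t/4m$ singular, and put $a=-R^t/2m$. The coefficient of the singular exponent $T_a$ in~\eqref{eq:phiab} is a non-zero trigonometric polynomial in $b$. So it is non-zero for some rational $b$.

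(iii) Let $Z\in\mathcal F$, let $a$, $b$ be real, and let $E$ be the matrix unit in position $(g,g)$. By~\eqref{eq:reduced}, we have $\im(Z+zE)\ge c_0\mathbf 1$ on the half-plane $\im z\ge-cy_g/2$. There, $\phi_{a,b}(Z+zE)$ is bounded by $e^{Ck}\sup\Vert\phi\Vert'$. It is also an absolutely convergent sum of exponentials $e^{2\pi i\xi z}$ with $\xi\ge T_{gg}-R_g^2/4m\ge1/4m$. The maximum principle for bounded functions on a half-plane gives
\[
|\phi_{a,b}(Z)|\le e^{Ck-\pi cy_g/4m}\sup\Vert\phi\Vert'.
\]
Multiply by $\det(4\pi Y)^{k/2}\le(4\pi y_g)^{gk/2}$ and maximize over $y_g$.
\end{proof}

\begin{lemma}\label{lem:padic}
The following statements hold:
\begin{enumerate}
\item Let $\phi\in\Lambda_{k,m}$ and $\lambda\in\Q_{\ge0}$. If $\tau^*\phi/F^\lambda$ is regular on the generic fiber of $\sA_{g,N}^*$, then all its $p$-adic norms are at most $1$.
\item A Siegel--Jacobi form with rational coefficients lies in $\Lambda_{k,m}$ if and only if its $p$-adic norm is at most $1$ everywhere, for every prime $p$.
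\end{enumerate}
\end{lemma}
\begin{proof}
At points of good reduction, the $p$-adic norm is the one defined by the integral structure of $J$ on $\sB_g$. So $\phi$ is integral if and only if its norms at these points are at most $1$. This gives the ``if'' part of (ii).

Every vertical prime divisor of $\sA_{g,N}^*$ maps onto a fiber of $\sA_g^*$. Its general point therefore lies in the locus of good reduction, and $F$ does not vanish there. So in (i) the section has no vertical pole, and it is regular by normality. This proves (i).

By (i) with $\lambda=0$, an integral form has norm at most $1$ at all torsion points. Let $A$ be a fiber over $\ov\Q_p$, and write $L|_A=2\Theta$ with $\Theta$ symmetric. It remains to show that, for sections of $2m\Theta$, the supremum $\Vert s\Vert_{\sup}$ of the canonical norm equals its supremum $\Vert s\Vert_{\tors}$ over the torsion points.

Let $\vartheta$ be a non-zero section of $\Theta$, and put $c_\vartheta=\Vert\vartheta\Vert_{\sup}/\Vert\vartheta\Vert_{\tors}$. Let $q$ be prime to $p$. The group $A[q]$ acts on the sections of $[q]^*\Theta=q^2\Theta$, isometrically for both norms. Its eigenspaces are the lines spanned by the sections $\vartheta(qx+a)$, $a\in A[q]$, and on each of them the ratio of the two norms is $c_\vartheta$. The projectors onto these lines have norm at most $1$, because $p\nmid q$. By the ultrametric inequality, $\Vert\cdot\Vert_{\sup}\le c_\vartheta\Vert\cdot\Vert_{\tors}$ on all sections of $q^2\Theta$.

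Apply this to $s^{(q^2-1)/2m}\vartheta$ with $q\equiv1\bmod2mp$, and let $q\to\infty$. We get $\Vert s(x)\Vert\le\Vert s\Vert_{\tors}$ wherever $\vartheta(x)\ne0$, and hence everywhere.
\end{proof}

The next lemma is an inequality of Liouville type.

\begin{lemma}\label{lem:liouville}
Let $\phi\in\Lambda_{k,m}$, let $j$ be an integer with $0\le jw\le k$, and suppose that $\phi/F^j$ is not a cusp form. Then $\sup\Vert\phi+F^js\Vert'\ge e^{-Ck}$ for every cusp form $s$ of weight $k-jw$ and index $m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:arch}~(ii), there is a torsion section $\tau$ such that $\tau^*\phi/F^j$ has a pole or does not vanish on the boundary. Let $\lambda\in[0,j]$ be the largest rational number for which $P=\tau^*\phi/F^\lambda$ is regular on the generic fiber of $\sA_{g,N}^*$. Then $P$ does not vanish identically on some irreducible component $D$ of $\{F=0\}$ if $\lambda<j$, or of the boundary if $\lambda=j$. In both cases $F^{j-\lambda}\tau^*s$ vanishes on $D(\C)$. So the holomorphic $\Q$-section $P_s=\tau^*(\phi+F^js)/F^\lambda$ has the same norm as $P$ on $D(\C)$.

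The image of $D$ in $\sA_g^*$ is a component of $\{F=0\}$ or the whole boundary. These are finitely many projective varieties, and each has a Zariski dense set of points of bounded height: take preimages of points with root-of-unity coordinates under a finite linear projection. So there is $y\in D(\ov\Q)$ with $P(y)\ne0$ and $h_{\ov\omega'}(y)\le C$.

Compute $(k-\lambda w)h_{\ov\omega'}(y)$ with the section $P$. The finite places contribute non-negatively, by Lemma~\ref{lem:padic}~(i). So $\Vert P\Vert'\ge e^{-Ck}$ at some conjugate of $y$. By Lemma~\ref{lem:arch}~(i), and since $\Vert F\Vert'$ is bounded below on $K$,
\[
e^{-Ck}\le\sup\Vert P_s\Vert'\le e^{Ck}\sup\nolimits_K\Vert P_s\Vert'\le e^{C'k}\sup\Vert\phi+F^js\Vert'.\qedhere
\]
\end{proof}

\subsection{The Hilbert--Samuel formula}
We now fix $k,m\ge1$ and write $\Lambda_\ell=\Lambda_{\ell k,\ell m}$ and $\Lambda_\ell^0=\Lambda^0_{\ell k,\ell m}$. Constants $C$ may depend on $k$ and $m$, but not on $\ell$, $j$, $t$ or $\eps$. For $t\ge0$, put $\ov J_t=\ov J'(k\max(f,-t))$, and let $|\cdot|_t$ be the supremum norm that it defines on $\Lambda_\ell\otimes\R$. Thus
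\[
|\phi|_0=\sup\Vert\phi\Vert'\qquad\text{and}\qquad|\phi|_0\le|\phi|_t\le e^{\ell kt}|\phi|_0.
\]
The Petersson norm is the $L^2$-norm of $\Vert\phi\Vert$ for the invariant probability measure on $\sB_g(\C)$.

The group $G=\mathrm{GSp}(2g,\Z/3\Z)$ acts on $\sB_{g,3}$ by changing the level structure. The action is generically free, since $-1$ acts as inversion on the fibers. So the stack $\sB_g$ has a dense open subscheme $U$ over $\Q$. We identify our line bundles with divisors by means of a rational section of $J$ on $U$.

Given a divisor on a projective model $\mathcal X$ of $\sB_{g,3}$, the average of its translates lives on the normalized closure of $\sB_{g,3}$ in $\prod_G\mathcal X$, and descends to the quotient by $G$. This operation preserves nefness, ampleness, and inequalities with $G$-invariant adelic divisors. Hence $\ov J_t$ descends to an almost nef bundle on $U$. From now on, intersection numbers are those on the stacks $\sB_g$ and $\sA_g$, that is, those of level $3$ divided by $|G|$.

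\begin{proposition}\label{prop:trunc}
For every $t\ge0$, we have $\chi(\Lambda_\ell^0,|\cdot|_t)=\ov J_t^{\,d+1}\ell^{d+1}/(d+1)!+o(\ell^{d+1})$.
\end{proposition}
\begin{proof}
\emph{Step 1: a larger lattice.} The locus $\{F\ne0\}$ in $\sA_{g,3}$ is affine. By Theorem~\ref{thm:YZ}~(iv), over this locus $\ov J'$ is a limit of nef models, with respect to a boundary divisor $\ov B_0=\divh(QF)+(0,c_1)$. Here $Q$ is a fixed integer and $c_1$ a fixed constant.

We may take these models ample. Indeed, $J$ is ample on $\{QF\ne0\}$, so it has an ample extension to some projective model. Every other model is dominated by a blow-up of this one with center in the boundary. That blow-up again carries an ample extension of $J$, which we give a nef metric, and we perturb by a small convex combination with it.

Adding a small multiple of $\ov B_0$ and averaging over $G$, we find for each rational $\eps\in(0,1)$ a nef divisor $\ov{\mathcal D}$ on a normal projective model $\mathcal X$ of $U$, with $\mathcal D$ ample and
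\[
\ov J'\le\ov{\mathcal D}\le\ov J'+\eps\ov B_0.
\]
Put $M_\ell=H^0(\mathcal X,\lfloor\ell\mathcal D\rfloor)$, and let $|\cdot|$ be $e^{-2\ell}$ times the supremum norm of $\ell\ov{\mathcal D}$. With $j=\lceil\eps\ell\rceil$, Lemmas~\ref{lem:arch}~(ii) and~\ref{lem:padic}~(ii) give
\begin{equation}\label{eq:sandwich}
\Lambda_\ell\subseteq M_\ell,\qquad(QF)^jM_\ell\subseteq\Lambda_{\ell k+jw,\ell m},\qquad\sup\Vert(QF)^j\phi\Vert'\le e^{C\ell}|\phi|\quad(\phi\in M_\ell\otimes\R).
\end{equation}
Since $u$ is bounded on $K$, they also give $|\cdot|_0\le e^{C\ell}|\cdot|$ on $\Lambda_\ell\otimes\R$. Moreover, $\rk M_\ell\le(J^d+C\eps)\ell^d/d!$ for large $\ell$.

We use the arithmetic Nakai--Moishezon theorem of~\cite{Zh}, in the version of~\cite{Mo}. It states that if an ample line bundle with a continuous semipositive metric gives positive height to all horizontal subvarieties, then its large multiples have bases of sections of norm less than $1$. This applies to a Cartier multiple of $\ov{\mathcal D}(1)$. The ring $\bigoplus M_\ell\otimes\Q$ is a finite module over the corresponding Veronese subring. So, for all large $\ell$, the space $M_\ell\otimes\Q$ is spanned by lattice vectors with $|\phi|\le1$. That is, $h^1(M_\ell,|\cdot|)=0$.

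\emph{Step 2: small forms and ranks.} A section over $U$ with bounded norm extends to $\sB_g(\C)$. So Lemmas~\ref{lem:arch}~(ii) and~\ref{lem:padic}~(ii) show that the sections counted in Theorem~\ref{thm:YZ}~(iii) are the integral Siegel--Jacobi forms of norm at most $1$.

Applying that theorem to weight $k$ and index $2m$, and multiplying by a power of $F$, we find a non-zero $\phi_0$ in some $\Lambda_{\ell_0}^0$. Since $\phi_0\Lambda_{\ell-\ell_0}\subseteq\Lambda_\ell^0\subseteq\Lambda_\ell$, we obtain for every sufficiently large constant $c$
\begin{equation}\label{eq:h0}
h^0(\Lambda_\ell^0,e^{-c\ell}|\cdot|_t)=\big(\ov J_t^{\,d+1}+c(d+1)J^d\big)\frac{\ell^{d+1}}{(d+1)!}+o(\ell^{d+1}).
\end{equation}
Increasing $c$ by $1$ increases the left-hand side by at most $\ell\rk\Lambda_\ell^0$. Together with the bound for $\rk M_\ell$, this shows that $\rk\Lambda_\ell^0=J^d\ell^d/d!+o(\ell^d)$.

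\emph{Step 3: the large minima.} Let $M_\ell^0$ be the saturation of $\Lambda_\ell^0$ in $M_\ell$. Since $F$ is non-zero modulo every prime, \eqref{eq:sandwich} gives $Q^jM_\ell^0\subseteq\Lambda_\ell^0$. The quotient $M_\ell/M_\ell^0$ has rank at most $C\eps\ell^d$ for large $\ell$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:liouville}, its first minimum is at least $e^{-C\ell}$. So $\chi(M_\ell/M_\ell^0)\le C\eps\ell^{d+1}$, and~\eqref{eq:sub} gives $h^1(M_\ell^0,|\cdot|)\le C\eps\ell^{d+1}$ for large $\ell$.

The successive minima of $(\Lambda_\ell^0,|\cdot|_t)$ are at most $Q^je^{(C+kt)\ell}$ times those of $(M_\ell^0,|\cdot|)$. So, for all $c$ above a bound that is independent of $\eps$, we have
\[
\limsup_{\ell\to\infty}\ell^{-d-1}h^1(\Lambda_\ell^0,e^{-c\ell}|\cdot|_t)\le C\eps.
\]
Let $\eps\to0$. Then~\eqref{eq:h0} holds with $\chi$ in place of $h^0$. Subtracting $c\ell\rk\Lambda_\ell^0$ proves the proposition.
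\end{proof}

\begin{theorem}\label{thm:HS}
For all $g,k,m\ge1$, we have
\[
\lim_{\ell\to\infty}\frac{-\log\covol(\Lambda^0_{\ell k,\ell m},\Vert\cdot\Vert_{\Pet})}{\ell^{d+1}}=\frac{\ov J^{\,d+1}}{(d+1)!}=\frac{k^{d'+1}(2m)^g}{(d'+1)!}\,\degh(\ov\omega).
\]
\end{theorem}
\begin{proof}
The second equality is Theorem~\ref{thm:finite}~(ii) with $\delta=2^gg!$. For the first, fix a small $\eps>0$ and put $q=\lceil\eps\ell\rceil$. Consider the filtration
\[
V^0=\Lambda_\ell^0\otimes\R,\qquad V^j=F^j\Lambda_{\ell k-jw,\ell m}\otimes\R\quad(1\le j\le q),\qquad V^{q+1}=0.
\]

We claim that $\dim(V^j/V^{j+1})\le C\ell^{d-1}$ for $j<q$. For $g=1$, a form of index $\ell m$ is $\Delta$ times a Jacobi form as soon as $c(T,R)=0$ for the $2\ell m+1$ pairs with $|R|\le\ell m$ and $0\le T-R^2/4\ell m<1$. For $g\ge2$, the Koecher principle shows that a form is divisible by $F$ as soon as it vanishes on the subscheme $\{F=0\}$ of $\sB_{g,3}$. All forms extend to sections on a fixed compactification, if we take sufficiently large fixed extensions of $\omega$ and $L$. Restricting them to the closure of $\{F=0\}$, which has dimension $d-1$, proves the claim.

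Next we compare the norms on $V^j$. For $\phi\in V^j$ with $j\ge1$, apply Lemma~\ref{lem:arch}~(ii) to $\phi/F^j$. With Lemma~\ref{lem:siegel}~(ii), this gives the pointwise bound
\begin{equation}\label{eq:decay}
\Vert\phi\Vert\le\exp\big(C\ell+C\ell\log(1+u)-ju\big)\sup\nolimits_K\Vert\phi\Vert'.
\end{equation}
Maximize over $u$, and use Lemma~\ref{lem:arch}~(iii) for $j=0$. We get
\[
\Vert\phi\Vert_{\Pet}\le\exp\Big(C\ell\log\frac{3\ell}{j+1}\Big)|\phi|_t\qquad(\phi\in V^j,\ 0\le j\le q).
\]
In the other direction, the mean value inequality on balls of radius $1/\ell$ bounds $\Vert\phi\Vert$ on any fixed compact set by $O(\ell^d)\Vert\phi\Vert_{\Pet}$. With Lemma~\ref{lem:arch}~(ii), this gives $|\phi|_t\le e^{C\ell(1+t)}\Vert\phi\Vert_{\Pet}$ on $V^0$.

On $V^q$ there is a sharper comparison. The set $K_\eps=\{u\le\eps^{-2}\}\subset\sB_g(\C)$ is compact. For small $\eps$ it contains the points above $K$, and outside it the exponent in~\eqref{eq:decay} is negative for $j=q$. Put $t=\max_{K_\eps}(-f)$. Then $t\le C\log(1/\eps)$, and $t\to\infty$ as $\eps\to0$. The metrics of $\ov J_t$ and $\ov J$ agree on $K_\eps$. So every $\phi\in V^q$ satisfies $|\phi|_t=\sup_{K_\eps}\Vert\phi\Vert=\sup\Vert\phi\Vert$, and therefore
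\[
\Vert\phi\Vert_{\Pet}\le|\phi|_t\le e^{o(\ell)}\Vert\phi\Vert_{\Pet}.
\]

Inserting these bounds in~\eqref{eq:flag}, we obtain
\begin{align*}
\big|\chi(\Lambda_\ell^0,\Vert\cdot\Vert_{\Pet})-\chi(\Lambda_\ell^0,|\cdot|_t)\big|&\le C\ell^d\sum_{j<q}\Big(1+t+\log\frac{3\ell}{j+1}\Big)+o(\ell^{d+1})\\
&\le C\eps\log(1/\eps)\,\ell^{d+1}+o(\ell^{d+1}).
\end{align*}
Apply Proposition~\ref{prop:trunc} and let $\eps\to0$. By Lemma~\ref{lem:limit}, $\ov J_t^{\,d+1}$ tends to $\ov J^{\,d+1}$, and the theorem follows.
\end{proof}

\end{document}
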